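\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\UFP}{\underline{\operatorname{FP}}}
\newcommand{\US}{\underline{\Sigma}}
\newcommand{\UZ}{\underline{\mathbb Z}}
\newcommand{\OFM}{\mathcal O_{\mathcal F}M}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\conv}{\operatorname{conv}}

\title{Bredon Sigma invariants via expanding elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J05}

\begin{document}

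\begin{abstract}
Kochloukova and Mart\'inez-P\'erez showed that $\US^\infty(G,\UZ)=\Sigma^\infty(G,\Z)$ when $G$ is virtually soluble of type $\FP_\infty$ or a finite extension of Thompson's group $F$. We give a simpler proof. In the soluble case, membership of a character in $\Sigma^\infty$ is witnessed by a single group element, which can be chosen to normalize any given finite subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The finiteness conditions $\FP_m$ have counterparts $\UFP_m$ in Bredon cohomology, designed for groups with torsion and their proper actions. In the ordinary theory, the subgroups of type $\FP_m$ above the commutator subgroup of a group $G$ of type $\FP_m$ are detected by the invariant $\Sigma^m(G,\Z)$ of Bieri and Renz \cite{BR}. It consists of the classes $[\chi]$ of those non-zero characters $\chi:G\to\R$ for which the monoid $G_\chi=\{g\in G\mid\chi(g)\geq0\}$ has type $\FP_m$. Kochloukova and Mart\'inez-P\'erez \cite{KM} introduced a Bredon version $\US^m(G,\UZ)$ and determined it, for $m=\infty$, in two classes of groups. Our purpose is to give a simpler proof of that result, which is Theorem B below.

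Bredon finiteness conditions are governed by the normalizers of finite subgroups \cite{Lueck}, \cite{KrMN}, and in general they do not follow from the ordinary ones \cite{LN}. The same is true of the Bredon $\Sigma$-invariants. We start with a direct proof of the following form of \cite[Thm.~B]{KM} (see Theorem \ref{criterion}).

\medskip
{\bf Theorem A.} {\it Let $\chi$ be a non-zero character of a finitely generated group $G$ and let $0\leq m\leq\infty$. Then $[\chi]\in\US^m(G,\UZ)$ if and only if
\begin{enumerate}
\item $G$ has finitely many conjugacy classes of finite subgroups;
\item $\chi(N_G(K))$ has finite index in $\chi(G)$ for every finite $K\leq G$;
\item $[\chi|_{N_G(K)}]\in\Sigma^m(N_G(K),\Z)$ for every finite $K\leq G$.
\end{enumerate}}

\medskip
The last two sections contain the proof of the main theorem, \cite[Thm.~E]{KM} (see Theorem \ref{thompson} and Theorem \ref{soluble}).

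\medskip
{\bf Theorem B.} {\it The equality $\US^\infty(G,\UZ)=\Sigma^\infty(G,\Z)$ holds for every virtually soluble group $G$ of type $\FP_\infty$ and for every finite extension $G$ of Thompson's group $F$.}

\medskip
In \cite{KM} the soluble case is obtained by carrying a character through the proof, due to Mart\'inez-P\'erez and Nucinkis \cite{MN}, that centralizers of finite subgroups have type $\FP_\infty$. One decomposes an abelian quotient under the action of the finite group, extends characters by means of valuations, compares the Bieri-Strebel invariants of several modules, and applies Meinert's formula for $\Sigma^\infty$ to the group, to an intermediate subgroup and to the centralizer.

We replace all these steps by the choice of one element. Suppose that $G'$ is nilpotent and $[\chi]\in\Sigma^\infty(G,\Z)$. Then there is an element $t$ with $\chi(t)>0$ such that $G'$ is an ascending union $\bigcup_{n\geq0}t^nBt^{-n}$ with $B$ finitely generated. This description can be intersected with \emph{any} subgroup $S$ containing $t$, and one short exact sequence then gives $[\chi|_S]\in\Sigma^\infty(S,\Z)$. By averaging, $t$ can be chosen in the normalizer of a given finite subgroup.

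For Theorem A and for Thompson's group we keep the ideas of \cite{KM} and \cite{KoMN} and shorten their execution. The theory of general cancelation monoids is replaced by Lemma \ref{free}, and the facts needed about finite groups acting on $F$ are proved in Lemma \ref{involution}. No result of \cite{KM}, \cite{KoMN} or \cite{MN} is assumed. The theorems quoted in the proof of Theorem B concern the ordinary invariants, the structure of soluble groups and the automorphisms of $F$. With the exception of the splitting theorem of \cite{BS78}, they are also inputs of the original proof.

\section{Some general facts about the ordinary invariants}

Modules are left modules, $K^g=g^{-1}Kg$, and $m$ is a non-negative integer or $\infty$, with $\infty-1=\infty$. We write $S(G)$ for the set of non-zero characters of $G$ modulo positive scalars and $S(G,H)$ for the classes of those vanishing on $H$. We abbreviate
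$$\Sigma^m(G)=\Sigma^m(G,\Z)=\{[\chi]\in S(G)\mid \Z\text{ has type }\FP_m\text{ over }\Z G_\chi\}$$
and denote the complement of this set in $S(G)$ by $\Sigma^m(G)^c$. For a subgroup $S$, the assertion $[\chi|_S]\in\Sigma^m(S)$ includes $\chi|_S\neq0$.

We use dimension shifting in the following form. Part (i) is contained in \cite[Prop.~1.4]{Bieri} and part (ii) follows from it by induction.

\begin{lemma}\label{shift}
The following hold for modules over any ring.
\begin{itemize}
\item[(i)] If $0\to A'\to A\to A''\to0$ is exact, $A$ has type $\FP_\infty$ and $m\geq1$, then $A''$ has type $\FP_m$ if and only if $A'$ has type $\FP_{m-1}$.
\item[(ii)] A module has type $\FP_m$ if it has a resolution whose terms in degrees at most $m$ have type $\FP_\infty$.
\end{itemize}
\end{lemma}

\begin{theorem}[{\cite[Thms.~A and B]{BR}}]\label{BR}
Let $G$ be a group of type $\FP_m$. A subgroup $H\geq G'$ has type $\FP_m$ if and only if $S(G,H)\subseteq\Sigma^m(G)$. If $1\leq m<\infty$, then $\Sigma^m(G)$ is open in the sphere $S(G)$.
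\end{theorem}

\begin{theorem}[{\cite[Thm.~9.3]{MMV}}]\label{index}
If $|G:H|<\infty$ and $[\chi]\in S(G)$, then the conditions $[\chi]\in\Sigma^m(G)$ and $[\chi|_H]\in\Sigma^m(H)$ are equivalent.
\end{theorem}

Finite generation need not be assumed in Theorem \ref{index}. The case $m=0$ is trivial, and for $m\geq1$ either condition forces both groups to be finitely generated.

\section{Bredon modules over the monoid of a character}

We recall the definitions of \cite{KM} for the monoid $M=G_\chi$, where $\chi$ is a non-zero character of a group $G$. The group of units of $M$ is $\Ker(\chi)$, and it contains all finite subgroups of $G$.

The orbit category $\OFM$ has as objects the $M$-sets $M/K=\{xK\mid x\in M\}$, with $K$ a finite subgroup, and as morphisms the $M$-maps. Identifying a map with the image of the coset $K$, the morphisms from $M/K$ to $M/H$ form the set
$$[M/K,M/H]=\{xH\mid x\in M,\ K^x\leq H\}.$$
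A Bredon module is a contravariant functor $V$ from $\OFM$ to abelian groups, and exactness is tested object by object. The constant functor with value $\Z$ is denoted by $\UZ$. The free modules are the direct sums of modules $\Z[-,M/H]$, and by Yoneda's lemma morphisms $\Z[-,M/H]\to V$ correspond to elements of $V(M/H)$. The module $V$ has type $\UFP_m$ if it has a projective, or equivalently a free, resolution which is finitely generated in degrees at most $m$.

Put $R_K=\Z[N_G(K)_\chi]$. Each $y\in N_G(K)_\chi$ defines an endomorphism $yK$ of $M/K$, and this makes $V(M/K)$ an $R_K$-module. On $\Z[M/K,M/H]$ the action is $y\cdot xH=yxH$.

One says that $M$ \emph{conjugates finite subgroups} if for every finite subgroup $K$ and every $x\in M$ there is a unit $u$ with $K^x=K^u$. Such a unit exists exactly when $\chi(x)\in\chi(N_G(K))$. As $G=M\cup M^{-1}$, the monoid $M$ conjugates finite subgroups if and only if
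\begin{equation}\label{conj}
\chi(N_G(K))=\chi(G)\quad\text{for every finite }K\leq G.
\end{equation}

\begin{lemma}\label{free}
If \eqref{conj} holds and $P$ is a finitely generated free Bredon module, then $P(M/K)$ has type $\FP_\infty$ over $R_K$ for every finite $K\leq G$.
\end{lemma}

\begin{proof}
We may take $P=\Z[-,M/H]$. The set $\{x\in G\mid K^x\leq H\}$ is a finite union of cosets $N_G(K)u$, one for each conjugate of $K$ inside $H$, and by \eqref{conj} we may choose every $u$ in $\Ker(\chi)$. Its intersection $X$ with $M$ is then the disjoint union of the sets $N_G(K)_\chi u$. So $\Z X$ is a finitely generated free $R_K$-module. It is also free as a right $\Z H$-module, and $P(M/K)=\Z X\otimes_{\Z H}\Z$. Applying $\Z X\otimes_{\Z H}-$ to a resolution of $\Z$ by finitely generated free $\Z H$-modules gives the required resolution.
\end{proof}

\section{The Bredon Sigma invariants}

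\begin{definition}[\cite{KM}]\label{def}
A class $[\chi]\in S(G)$ belongs to $\US^m(G,\UZ)$ if $G$ has a subgroup $\widetilde G$ of finite index, containing $G'$ and all finite subgroups, such that $M=\widetilde G_\chi$ conjugates finite subgroups and $\UZ$ has type $\UFP_m$ over $\OFM$.
\end{definition}

The next proof follows the usual argument for groups, see \cite[Section 3]{KrMN}.

\begin{theorem}\label{criterion}
Let $G$ be finitely generated and $[\chi]\in S(G)$. Then $[\chi]\in\US^m(G,\UZ)$ if and only if conditions {\rm(1)}, {\rm(2)} and {\rm(3)} of Theorem A hold.
\end{theorem}

\begin{proof}
None of the three conditions changes when $G$ is replaced by a subgroup of finite index containing all finite subgroups. For (3) this is Theorem \ref{index}.

Suppose that $[\chi]\in\US^m(G,\UZ)$. We may assume that $\widetilde G=G$, so \eqref{conj} holds, and with it condition (2). Let $P_*\to\UZ$ be a free resolution over $\OFM$, finitely generated in degrees at most $m$, and write $P_0=\bigoplus_{i=1}^s\Z[-,M/H_i]$. For every finite $K$ we have $P_0(M/K)\neq0$, so $K$ is conjugate to a subgroup of some $H_i$. This gives condition (1). Condition (3) follows from Lemma \ref{free} and Lemma \ref{shift}(ii), applied to $P_*(M/K)\to\Z$.

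Conversely, assume the three conditions and put
$$\widetilde G=\chi^{-1}\Big(\bigcap_{K\text{ finite}}\chi(N_G(K))\Big).$$
The group $\chi(N_G(K))$ depends only on the conjugacy class of $K$, so $\widetilde G$ has finite index in $G$. It contains $\Ker(\chi)$, hence $G'$ and all finite subgroups, and $\chi(N_{\widetilde G}(K))=\chi(\widetilde G)$ for every finite $K$. Thus we may replace $G$ by $\widetilde G$ and assume \eqref{conj}. Conjugate finite subgroups are then conjugate by a unit of $M=G_\chi$, so there are finitely many objects $M/K_1,\dots,M/K_s$ representing all isomorphism classes in $\OFM$.

Let $V$ be a Bredon module such that every $V(M/K)$ has type $\FP_n$ over $R_K$, where $0\leq n\leq\infty$. Finite generating sets of the modules $V(M/K_i)$ define a morphism $P\to V$ with $P$ finitely generated and free. It is surjective at each $M/K_i$, hence at every object. If $n\geq1$, the values of its kernel have type $\FP_{n-1}$, by Lemma \ref{free} and Lemma \ref{shift}(i). By condition (3) we can start with $V=\UZ$ and $n=m$. Iterating, we get a free resolution of $\UZ$ which is finitely generated in degrees at most $m$.
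\end{proof}

\begin{remark}\label{subset}
The case $K=1$ of condition (3) gives $\US^m(G,\UZ)\subseteq\Sigma^m(G,\Z)$. The theorem also shows that $\US^\infty(G,\UZ)=\bigcap_{m<\infty}\US^m(G,\UZ)$.
\end{remark}

Although it is not needed for Theorem B, we record how the Bredon form of Theorem \ref{BR}, which is \cite[Thm.~D]{KM}, is read off from the criterion.

\begin{corollary}
Let $G$ be a finitely generated group of type $\UFP_m$ and let $G/H$ be a non-trivial torsion-free abelian quotient. Then $H$ has type $\UFP_m$ if and only if $S(G,H)\subseteq\US^m(G,\UZ)$.
\end{corollary}

\begin{proof}
A group has type $\UFP_m$ exactly when its finite subgroups fall into finitely many conjugacy classes and have normalizers of type $\FP_m$ \cite[Section 3]{KrMN}. Every finite $K\leq G$ lies in $H$, and its $G$-class splits into $|G:N_G(K)H|$ classes under $H$. Since some character has kernel $H$, these indices are all finite if and only if condition (2) holds throughout $S(G,H)$. In that case restriction is a bijection $S(G,H)\to S(N_G(K),N_H(K))$. By Theorem \ref{BR}, condition (3) then holds throughout $S(G,H)$ if and only if every $N_H(K)$ has type $\FP_m$.
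\end{proof}

\section{Finite extensions of Thompson's group $F$}

Let $F$ be the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many break points, all dyadic, and with slopes integral powers of $2$. Maps act on the left. The group $F$ is transitive on the dyadic points of $(0,1)$, and the epimorphisms
$$\chi_0,\chi_1:F\to\Z,\qquad\chi_i(f)=\log_2f'(i),$$
form a basis of $\Hom(F,\R)$, see \cite[Section 4]{CFP}. We quote two results. The second is usually stated on the real line, and we have transported it by the standard dyadic piecewise linear identification of $\R$ with $(0,1)$.

\begin{theorem}[{\cite[Thm.~A]{BGK}}]\label{BGK}
The class of $a\chi_0+b\chi_1\neq0$ lies in $\Sigma^\infty(F)$ if and only if $a<0$ or $b<0$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1]{Brin}}]\label{Brin}
Every automorphism of $F$ is conjugation by a unique homeomorphism of $[0,1]$. On each compact subinterval of $(0,1)$ this homeomorphism has finitely many pieces $x\mapsto\pm2^kx+d$, with $k\in\Z$, with $d$ dyadic and with dyadic break points.
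\end{theorem}

We therefore regard $\Aut(F)$ as a group of homeomorphisms containing $F$ as a normal subgroup. An increasing homeomorphism of finite order is the identity, so a non-trivial finite subgroup of $\Aut(F)$ is generated by a decreasing involution. The stabilizer of $1/2$ in $F$ is $F_0\times F_1$, where $F_0$ and $F_1$ consist of the elements supported in $[0,1/2]$ and $[1/2,1]$ respectively. The facts in the next lemma go back to \cite{KoMN}.

\begin{lemma}\label{involution}
Let $h\in\Aut(F)$ be an involution.
\begin{itemize}
\item[(i)] Some $F$-conjugate of $h$ fixes $1/2$.
\item[(ii)] If $h$ fixes $1/2$, then $f\mapsto ff^h$ is an isomorphism $F_0\to C_F(h)$.
\item[(iii)] All involutions in the coset $hF$ are conjugate under $F$.
\item[(iv)] $\chi_1(f^h)=\chi_0(f)$ for all $f\in F$.
\end{itemize}
\end{lemma}

\begin{proof}
Being decreasing, $h$ has a unique fixed point $p$. If $p$ is a break point, it is dyadic. Otherwise $h(x)=-2^kx+d$ near $p$, and $h^2=1$ forces $k=0$, so $p=d/2$ is again dyadic. Transitivity gives (i).

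If $p=1/2$, then $C_F(h)$ fixes $1/2$ and so lies in $F_0\times F_1$. Conjugation by $h$ swaps the two factors, and (ii) follows.

For (iii) it suffices, by (i), to compare involutions $h$ and $h'\in hF$ that both fix $1/2$. Write $h'=hf_1f_0$ with $f_i\in F_i$. The $F_1$-component of the equation $(h')^2=1$ is $f_0^hf_1=1$. Hence $hf_1=f_0^{-1}h$ and $h'=f_0^{-1}hf_0$.

Both sides of (iv) define epimorphisms $F\to\Z$. They are positive on the same elements, namely those for which $0$ is a repelling fixed point, so they are equal.
\end{proof}

\begin{theorem}\label{thompson}
If $G$ contains $F$ as a normal subgroup of finite index, then $\US^\infty(G,\UZ)=\Sigma^\infty(G,\Z)$.
\end{theorem}

\begin{proof}
By Remark \ref{subset} it is enough to check the conditions of Theorem A for $[\chi]\in\Sigma^\infty(G)$. Conjugation gives a homomorphism $\rho:G\to\Aut(F)$ which is the identity on $F$ and so has finite kernel. By Lemma \ref{involution}(iii), $\rho(G)$ has finitely many conjugacy classes of finite subgroups. Hence so does $G$, which is condition (1).

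Let $K\leq G$ be finite. Then $C=C_F(K)$ has finite index in $N_G(K)$. By Theorem \ref{index} we know that $[\chi|_F]\in\Sigma^\infty(F)$, and it suffices to show that $|\chi(F):\chi(C)|<\infty$ and $[\chi|_C]\in\Sigma^\infty(C)$. If $\rho(K)=1$, then $C=F$ and we are done. Otherwise, after conjugating $K$, we have $C=C_F(h)$ for an involution $h\in\rho(G)$ fixing $1/2$.

As $\chi$ is defined on $G$, its restriction to $F$ is $h$-invariant. So $\chi|_F=a(\chi_0+\chi_1)$ by Lemma \ref{involution}(iv), and $a<0$ by Theorem \ref{BGK}. For $f\in F_0$ we get
$$\chi(ff^h)=2\chi(f)=2a\chi_0(f).$$
Rescaling by $x\mapsto2x$ identifies $F_0$ with $F$ and preserves $\chi_0$. Thus Lemma \ref{involution}(ii) gives an isomorphism $C\cong F$ under which $\chi|_C$ becomes $2a\chi_0$. It follows that $\chi(C)=2a\Z$ has index $2$ in $\chi(F)=a\Z$, and $[\chi|_C]\in\Sigma^\infty(C)$ by Theorem \ref{BGK}.
\end{proof}

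\section{Virtually soluble groups of type $\FP_\infty$}

\begin{definition}
Let $N$ be a normal subgroup of $G$. An element $t\in G$ \emph{expands} $N$ if there is a finitely generated subgroup $B\leq N$ such that
$$t^{-1}Bt\leq B\quad\text{and}\quad N=\bigcup_{n\geq0}t^nBt^{-n}.$$
\end{definition}

Three known results are used in this section. For $Y\subseteq S(G)$, the set $\conv Y$ consists of the classes of the non-zero sums $\psi_1+\dots+\psi_r$ with all $[\psi_i]\in Y$.

\begin{theorem}[\cite{Kr86}, \cite{Kr93}, \cite{BB}]\label{structure}
A virtually soluble group of type $\FP_\infty$ has a normal subgroup of finite index which is torsion-free, nilpotent-by-abelian and of finite Pr\"ufer rank.
\end{theorem}

\begin{theorem}[{\cite{BS82}, \cite[Cor.~5.2]{Meinert}}]\label{cone}
For a nilpotent-by-abelian group $G$ of type $\FP_\infty$, the set $\Sigma^1(G)^c$ lies in an open hemisphere and $\Sigma^\infty(G)^c=\conv\Sigma^1(G)^c$.
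\end{theorem}

\begin{theorem}[{\cite[Thm.~A]{BS78}}]\label{HNN}
Let $H=N\rtimes\langle t\rangle$ have type $\FP_2$, with $t$ of infinite order. Then $H$ is an HNN extension with stable letter $t$ and finitely generated base contained in $N$. If $H$ is soluble, the extension is ascending, that is, $t$ or $t^{-1}$ expands $N$.
\end{theorem}

The point of the next lemma is that the subgroup $S$ is arbitrary. The proof is a variant of the tree argument for ascending HNN extensions, compare \cite[Prop.~4.2]{Meinert}.

\begin{lemma}\label{inherit}
Let $G$ be a finitely generated group with $N=G'$ nilpotent, let $t\in G$ expand $N$, and let $\chi$ be a character of $G$ with $\chi(t)>0$. Then $[\chi|_S]\in\Sigma^\infty(S)$ for every subgroup $S\leq G$ containing $t$.
\end{lemma}

\begin{proof}
Take $B$ as in the definition and put
$$D=B\cap S,\qquad H=(N\cap S)\langle t\rangle,\qquad M=S_\chi.$$
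Then $t^{-1}Dt\leq D$, and every $a\in N\cap S$ satisfies $t^{-n}at^n\in D$ for all large $n$. The subgroup $H$ is normal in $S$, and $S/H$ is finitely generated abelian, being a section of $G/N$. As a subgroup of the finitely generated nilpotent group $B$, the group $D$ has type $\FP_\infty$. Since $\chi(D)=0$, the ring $\Z M$ is a free right $\Z D$-module, so $\Z[M/D]=\Z M\otimes_{\Z D}\Z$ has type $\FP_\infty$ over $\Z M$.

Consider the sequence of $\Z M$-modules
$$0\longrightarrow\Z[M/D]\stackrel{\partial}{\longrightarrow}\Z[M/D]\stackrel{\pi}{\longrightarrow}\Z[S/H]\longrightarrow0,$$
where $\partial(xD)=xD-xtD$ and $\pi(xD)=xH$. The map $\partial$ is well defined because $Dt\subseteq tD$, and $\pi\partial=0$. We check exactness. The terms of least $\chi$-value in a non-zero element reappear unchanged in its image under $\partial$, so $\partial$ is injective. For $s\in S$ we have $st^n\in M$ when $n$ is large, so $\pi$ is surjective. Finally, $\Ker(\pi)$ is spanned by the differences $yD-xD$ with $x,y\in M$ and $y=xat^k$, where $a\in N\cap S$ and $k\in\Z$. For large $n$, modulo the image of $\partial$,
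$$yD\equiv yt^nD=xat^{n+k}D=xt^{n+k}D\equiv xD.$$

By Lemma \ref{shift}(i), $\Z[S/H]$ has type $\FP_\infty$ over $\Z M$. The trivial module $\Z$ has a resolution by finitely generated free $\Z[S/H]$-modules, so by Lemma \ref{shift}(ii) it has type $\FP_\infty$ over $\Z M$ as well.
\end{proof}

The use of ascending HNN extensions to describe these groups goes back to \cite{BB} and \cite{BS82}. We need a supply of stable letters that is closed under averaging. Theorems \ref{BR} and \ref{HNN} are combined below in the same way as in \cite[Section 2]{BGK}.

\begin{lemma}\label{witness}
Let $G$ have type $\FP_\infty$, with $N=G'$ nilpotent, and let $[\chi]\in\Sigma^\infty(G)$. Then
$$T=\{t\in G\mid\chi(t)>0\text{ and }\psi(t)<0\text{ for all }[\psi]\in\Sigma^1(G)^c\}$$
is non-empty, and every element of $T$ expands $N$.
\end{lemma}

\begin{proof}
Fix a norm on $\Hom(G,\R)$. The unit vectors representing $\Sigma^1(G)^c$ form a set $Y$ which is compact by Theorem \ref{BR}. The convex hull of $Y\cup\{-\chi\}$ is therefore compact, and by Theorem \ref{cone} it does not contain $0$. Indeed, a vanishing convex combination that does not involve $-\chi$ contradicts the hemisphere property, and one that does puts $[\chi]$ in $\conv\Sigma^1(G)^c$. By separation, the points of $(G/N)\otimes\R$ at which all members of $Y\cup\{-\chi\}$ are negative form a non-empty open cone. Such a cone meets the image of $G$, which is a lattice. So $T\neq\varnothing$.

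Let $t\in T$. As $\chi(t)\neq0$, we have $H:=N\langle t\rangle=N\rtimes\langle t\rangle$ with $t$ of infinite order. Every character representing a point of $\conv\Sigma^1(G)^c$ is negative on $t$, so $S(G,H)\subseteq\Sigma^\infty(G)$ by Theorem \ref{cone}. By Theorems \ref{BR} and \ref{HNN}, either $t$ or $t^{-1}$ expands $N$.

Suppose that $t^{-1}$ does. Any $[\psi]\in\Sigma^1(G)^c$ would have $\psi(t^{-1})>0$, and so would lie in $\Sigma^\infty(G)\subseteq\Sigma^1(G)$ by Lemma \ref{inherit}. Hence $\Sigma^1(G)^c$ is empty. Then $N$ is finitely generated by Theorem \ref{BR}, and $t$ expands $N$ with $B=N$.
\end{proof}

The last lemma is a standard cohomological count, compare \cite[Thm.~2.4]{MN}.

\begin{lemma}\label{classes}
Let $\Gamma$ have a finite series of normal subgroups in which every factor is finite or torsion-free abelian of finite rank. Then every subgroup of $\Gamma$ has finitely many conjugacy classes of finite subgroups.
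\end{lemma}

\begin{proof}
The hypothesis passes to subgroups, so we need only treat $\Gamma$. Let $A$ be the lowest non-trivial term of the series. By induction on the length, the claim holds for $\Gamma/A$. So we may fix a subgroup $E/A$ of finite order $n$ and count, up to conjugacy, the finite subgroups $K$ with $KA=E$. If $A$ is finite, so is $E$. Otherwise these $K$ are the complements of $A$ in $E$, and if there are any, their $A$-conjugacy classes correspond to the elements of $H^1(E/A,A)$. This group is annihilated by $n$, so it is a quotient of $Z/nZ$, where $Z\leq A^n$ is the group of cocycles. As $Z$ is torsion-free abelian of finite rank, $Z/nZ$ is finite.
\end{proof}

In \cite{MN} and \cite{KM} characters are averaged over a finite subgroup. We now average group elements, and lift the average to the normalizer by a pigeonhole argument that takes the place of \cite[Prop.~3.11]{MN}.

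\begin{theorem}\label{soluble}
Every virtually soluble group $\Gamma$ of type $\FP_\infty$ satisfies $\US^\infty(\Gamma,\UZ)=\Sigma^\infty(\Gamma,\Z)$.
\end{theorem}

\begin{proof}
By Remark \ref{subset} it is enough to check the conditions of Theorem A for $[\chi]\in\Sigma^\infty(\Gamma)$. Let $G$ be a normal subgroup of $\Gamma$ as in Theorem \ref{structure}, and let $N=G'$. The upper central factors of the torsion-free nilpotent group $N$ are torsion-free abelian of finite rank, $G/N$ is finitely generated abelian, and $\Gamma/G$ is finite. So Lemma \ref{classes} applies to $\Gamma$, and condition (1) holds.

Fix a finite subgroup $K\leq\Gamma$ and let $S=G\cap N_\Gamma(K)$, which has finite index in $N_\Gamma(K)$. For $g\in G$ put $u=\prod_{k\in K}g^k$, with the factors in any order. We claim that
\begin{equation}\label{lift}
u^nN\cap S\neq\varnothing\quad\text{for some }n\geq1.
\end{equation}
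Since $G/N$ is abelian, $u$ commutes with $K$ modulo $N$, and so it normalizes $KN$. By Lemma \ref{classes}, two of the subgroups $K^{u^i}\leq KN$ with distinct exponents $i\geq0$ are conjugate in $KN$. Conjugating back by a power of $u$, we find $n\geq1$ such that $K^{u^n}$ is conjugate to $K$ in $KN$. Thus $K^{u^n}=K^a$ with $a\in N$, and $u^na^{-1}\in S$. This proves \eqref{lift}.

Because $\chi$ is defined on $\Gamma$, it takes the value $n|K|\chi(g)$ on $u^nN$. As $g$ was arbitrary, the finitely generated abelian group $\chi(G)/\chi(S)$ is torsion, hence finite. This gives condition (2).

By Theorem \ref{index}, Lemma \ref{witness} applies to $G$ and $\chi|_G$. The resulting set $T$ is non-empty, is closed under products and is a union of cosets of $N$. It is also invariant under conjugation by $\Gamma$, which fixes $\chi|_G$ and permutes $\Sigma^1(G)^c$. So if we start with $g\in T$, then $u^nN\subseteq T$, and \eqref{lift} provides an element $t\in T\cap S$. This element expands $N$ and has $\chi(t)>0$. By Lemma \ref{inherit}, $[\chi|_S]\in\Sigma^\infty(S)$, and condition (3) follows from Theorem \ref{index}.
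\end{proof}

\end{document}
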